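\documentclass[oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EIT}{\mathrm{EIT}}

\begin{document}

\begin{center}
{\huge Transient Percolation Clusters without\\[2mm] Continuous Symmetry Breaking}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
\textbf{Abstract.} Peres conjectured that the rotor model has a phase transition on every graph on which Bernoulli percolation produces a transient cluster. We disprove this. For $d\ge3$ we delete a set of density zero from $\Z^d$ so that there is a transient cluster for every $p>p_c(\Z^d)$, while each spin $O(N)$ model with $N\ge2$ has a unique Gibbs measure at all positive temperatures. We also give negative answers to two questions of Benjamini, Pemantle and Peres on paths with exponential intersection tails, one of them due to Durrett.

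\tableofcontents

\section{Introduction and Definitions}

The graphs $G=(V,E)$ in this paper are infinite, connected and locally finite. Fix $N\ge2$ and let every vertex $x$ carry a unit vector $\sigma_x\in\R^N$. For finite $B\subset V$ put
\begin{equation*}
H_B(\sigma)=-\sum_{xy\in E:\ \{x,y\}\cap B\ne\emptyset}\sigma_x\cdot\sigma_y \ .
\end{equation*}
A {\sl Gibbs measure} of the $O(N)$ model at inverse temperature $\beta\in(0,\infty)$ is a law for $\sigma$ such that, for every finite $B$, the spins in $B$ have, given all other spins, a density proportional to $e^{-\beta H_B}$ with respect to the product of the uniform measures. Gibbs measures exist by compactness. The case $N=2$ is the {\sl rotor} or XY model. There is a {\sl phase transition} if for some $\beta$ the Gibbs measure is not unique, and {\sl symmetry breaking} if for some $\beta$ there is a Gibbs measure that is not invariant under $SO(N)$. The second implies the first.

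Percolation always means Bernoulli bond percolation, and $p_c$ is its critical probability. A graph or cluster is called transient if simple random walk on it is. Following Benjamini, Pemantle and Peres \cite{BPP}, we say that $G$ admits {\sl exponential intersection tails} with parameter $\theta<1$, in short $\EIT(\theta)$, if there are a vertex $o$, a constant $C$ and a probability measure $\mu$ on paths from $o$ that tend to infinity, such that
\begin{equation*}
\mu\times\mu\left(|\varphi\cap\psi|\ge k\right)\le C\theta^k\qquad\text{for all }k \ .
\end{equation*}
Here $|\varphi\cap\psi|$ is the number of edges used by both paths. We are interested in three properties of a graph.
\begin{itemize}
\item[(A)] $G$ admits $\EIT(\theta)$ for some $\theta<1$.
\item[(B)] The rotor model on $G$ has a phase transition.
\item[(C)] For some $p<1$, percolation on $G$ almost surely has a transient cluster.
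\end{itemize}

On trees of bounded degree each of them is equivalent to $p_c<1$ \cite{Lyons,PS}, and $\EIT(\theta)$ holds for every $\theta\in(p_c,1)$ \cite{Lyons,BPP}. On general graphs, $p_c<1$ is still the criterion for the Ising model when the degrees are bounded \cite{Haggstrom}. Continuous symmetries are never broken on recurrent graphs \cite{MW}, and transient trees of polynomial growth show that transience is not enough. Property (C) holds on $\Z^d$ for $d\ge3$ \cite{GKZ}. It follows from (A) \cite{BPP}, and it is equivalent to transience under all i.i.d.\ resistances \cite{PP}. Garban and Spencer \cite{GS} deduced order of the rotor model on $\Z^d$ from (A), and Dario and Garban \cite{DG} extended this to supercritical clusters. To our knowledge the following problems have remained open.
\begin{itemize}
\item[1.] Peres conjectured that (C) is the criterion for (B) on general graphs; see \cite[Conjecture 1.9]{PS} and \cite[Section 8]{Chen}.
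\item[2.] Does (C) imply (A)? This is Question 1 in \cite[Section 5]{BPP}.
\item[3.] Does $\Z^d$, $d\ge3$, admit $\EIT(\theta)$ for all $\theta\in(p_c,1)$? This is Question 2 there. It is attributed to Durrett and is also raised for transient Cayley graphs.
\end{itemize}
Theorem \ref{main} shows that (C) implies neither (B) nor (A). Theorem \ref{gap} answers the third question negatively, for $\Z^d$ and for every transitive graph with $p_c<1$ and without bridges. In the Appendix we check that (C) is at least necessary for symmetry breaking.

Our approach shares the use of flows and cutsets with B\"aumler's study of spin-glass ground states on trees \cite{Baumler}, which builds on Lyons, Pemantle and Peres \cite{LPP}. There, uniqueness is decided by adding up, over a cutset, what each single path can transmit, whereas transience is decided by a flow spread over paths. The two agree when a path of resistance $r$ transmits about $1/r$, and \cite[Section 3.2]{Baumler} separates them by making it transmit much less. In our graph, thick tubes play a similar role. Percolation crosses such a tube with probability bounded below and leaves a resistance polynomial in $r$, but the spins transmit only $e^{-cr}$. In Section \ref{cycles} a comparison with the parallel law for conductances shows that the second moment method loses a fixed amount at each short cycle.

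We use the standard fact that a connected graph is transient if and only if it carries a unit flow $\vartheta$ from a vertex to infinity of finite {\sl energy} $\sum_e\vartheta(e)^2$, see \cite[Chapter 2]{LP}. On $\Z^d$, norms and diameters refer to the supremum norm, intervals consist of integers, and $B(z,w)=z+[-w,w]^d$ is the cube of radius $w$. Positive constants $c,C$ may change from line to line.

\section{The main theorem}

This section is devoted to the following counterexample.

\begin{theorem}\label{main}
For every $d\ge3$ there is a connected induced subgraph $G$ of $\Z^d$, whose complement has density zero, with these properties:\newline
i) For every $p>p_c(\Z^d)$, percolation on $G$ almost surely has a transient cluster.\newline
ii) For every $N\ge2$ and every $\beta<\infty$, the $O(N)$ model on $G$ has exactly one Gibbs measure.\newline
iii) $G$ does not admit $\EIT(\theta)$ for any $\theta<1$.
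\end{theorem}

In particular $p_c(G)=p_c(\Z^d)$. By $ii)$, the conjecture of Peres fails whether a phase transition is understood as non-uniqueness or as symmetry breaking. We construct $G$ in section \ref{graph}. Item $ii)$ is proved in section \ref{spins}, item $i)$ in section \ref{flows} and item $iii)$ in section \ref{complete}.

\subsection{Tubes and Cutsets}\label{graph}

Put
\begin{equation*}
w_n=n^2,\qquad t_n=n^{2d},\qquad a_n=2^n,\qquad b_n=2^n+t_n \ ,
\end{equation*}
and fix $n_0\ge3$ such that $10w_n\le t_n\le 2^{n-2}$ for all $n\ge n_0$. For $n\ge n_0$ consider the shell $S_n=\{x:a_n<\|x\|<b_n\}$ and the grid
\begin{equation*}
Y_n=(4w_n\Z)^{d-1}\cap[-2^{n-1},2^{n-1}]^{d-1} \ .
\end{equation*}
Each coordinate of $Y_n$ takes at least $2^n/(8w_n)$ and at most $2^n$ values. For $y\in Y_n$ define the {\sl body} and the {\sl tube}
\begin{equation*}
Q_{n,y}=[a_n+2,b_n-2]\times\left(y+[-w_n,w_n]^{d-1}\right),\qquad
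T_{n,y}=Q_{n,y}\cup\{(a_n+1,y),(b_n-1,y)\} \ .
\end{equation*}
The tube lies in $S_n$. Let $G$ be the subgraph of $\Z^d$ induced by the vertices that lie in a tube or in no shell. It is connected, and its complement has density zero because $|S_n|\le Ct_n2^{n(d-1)}$.

The tube $T_{n,y}$ is attached to the rest of $G$ by just two edges, which lead to its {\sl terminals}
\begin{equation*}
u_{n,y}=(a_n,y)\qquad\text{and}\qquad v_{n,y}=(b_n,y) \ .
\end{equation*}
We count these two among the edges of the tube. The tubes of level $n$ separate the finite set $\Lambda_n=\{x\in V:\|x\|\le a_n\}$ from infinity. The edges of a tube in the first coordinate direction form $t_n$ {\sl layers}. Each layer separates the terminals within the tube and has at most $m_n=(2w_n+1)^{d-1}$ edges. So the resistance of the tube is at least
\begin{equation*}
r_n=t_n/m_n\ge 3^{1-d}n^2 \ .
\end{equation*}
Items $ii)$ and $iii)$ both rest on the resulting estimate
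\begin{equation}\label{cutsum}
|Y_n|^2e^{-\lambda r_n}\longrightarrow0\qquad\text{for every }\lambda>0 \ .
\end{equation}

\subsection{Gibbs Measures}\label{spins}

Fix $N$ and $\beta$. For a tube $T$ of level $n$ with terminals $u,v$ let
\begin{equation*}
Z_n(\sigma_u,\sigma_v)=\int\exp\Big(\beta\sum_{xy}\sigma_x\cdot\sigma_y\Big)\prod_{x\in T}d\sigma_x \ ,
\end{equation*}
where the sum runs over the edges of the tube. The next lemma says that this function is almost constant. Its proof is the complex rotation of McBryan and Spencer \cite{MS}. It matters that the rotation is applied to one tube at a time, since rotating all tubes together would only detect the resistance of the whole shell, which is tiny.

\begin{lemma}\label{tube}
Let $\bar\beta=\max\{\beta,1\}$ and $q_n=\exp(-r_n/(4\bar\beta))$. There is $z_n>0$ such that for all $\sigma_u,\sigma_v$
\begin{equation*}
\left|\frac{Z_n(\sigma_u,\sigma_v)}{z_n}-1\right|\le\epsilon_n:=\frac{2q_n}{1-q_n} \ .
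\end{equation*}
\end{lemma}

\begin{proof}
By orthogonal invariance we may take $\sigma_v=(1,0,\dots,0)$ and $\sigma_u=(\cos\alpha,\sin\alpha,0,\dots,0)$. Call the resulting smooth periodic function $f(\alpha)$. Write the first two coordinates of $\sigma_x$ as $\rho_x(\cos\phi_x,\sin\phi_x)$. Under the uniform measure, $\phi_x$ is uniform and independent of $\rho_x$ and of the remaining coordinates. So $f$ is a mixture, with positive weights, of functions
\begin{equation*}
g(\alpha)=\int\exp\Big(\sum_{xy}J_{xy}\cos(\phi_x-\phi_y)\Big)\prod_{x\in T}d\phi_x,
\qquad \phi_u=\alpha,\quad\phi_v=0,\quad 0\le J_{xy}\le\beta \ .
\end{equation*}
For $k\ge1$ consider $\hat g(k)=\frac1{2\pi}\int_0^{2\pi} g(\alpha)e^{ik\alpha}d\alpha$. The integrand is entire and $2\pi$-periodic in each angle. We may therefore replace $\phi_x$ by $\phi_x+i\eta(b_n-x_1)$ for all $x\in T\cup\{u\}$, where $\eta=1/(2\bar\beta m_n)\le1$. The factor $e^{ik\alpha}$ then has modulus $e^{-k\eta t_n}$. Only the at most $t_nm_n$ edges in the layers are affected, and for each of them
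\begin{equation*}
\left|e^{J\cos(\phi\pm i\eta)}\right|=e^{J\cos\phi\cosh\eta}\le e^{J\cos\phi}\,e^{\beta\eta^2} \ ,
\end{equation*}
since $\cosh\eta-1\le\eta^2$. As $\beta t_nm_n\eta^2\le\eta t_n/2$, we obtain
\begin{equation*}
|\hat g(k)|\le\hat g(0)\,e^{-k\eta t_n+\eta t_n/2}\le\hat g(0)\,q_n^{k} \ .
\end{equation*}
This bound passes to the mixture $f$, and to negative $k$ by complex conjugation. Summing the Fourier series of $f$ proves the claim with $z_n=\hat f(0)$.
\end{proof}

\begin{proof}[Proof of $ii)$]
Let $\nu_n$ be the $O(N)$ model on the finite graph induced by $\Lambda_n$, with free boundary. Take any Gibbs measure, condition on the spins at $\{\|x\|\ge b_n\}$, and integrate out the spins in the tubes of level $n$. The spins in $\Lambda_n$ then have a density with respect to $\nu_n$ which is proportional to
\begin{equation*}
\prod_{y\in Y_n}Z_n(\sigma_{u_{n,y}},\sigma_{v_{n,y}}) \ .
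\end{equation*}
By Lemma \ref{tube}, for large $n$ this density lies between $\kappa_n^{-1}$ and $\kappa_n$, where
\begin{equation*}
\kappa_n=\left(\frac{1+\epsilon_n}{1-\epsilon_n}\right)^{|Y_n|} \ .
\end{equation*}
By (\ref{cutsum}) we have $|Y_n|\epsilon_n\to0$, so $\kappa_n\to1$. For an event $F$ depending on finitely many spins, every Gibbs measure therefore gives $F$ the probability $\lim_n\nu_n(F)$. Hence there is only one.
\end{proof}

\subsection{Random Paths and Flows in the open cluster}\label{flows}

Fix $p>p_c(\Z^d)$. A cube $B(z,w)$ is {\sl good} if the open edges inside it form exactly one component of diameter at least $w$, and this component meets all $2d$ faces. We call it the {\sl large component}. We need two known results on supercritical percolation in $\Z^d$, $d\ge3$.
\begin{itemize}
\item[(P1)] With some probability $\tau>0$ there is an infinite open path from the origin within the half-space $\{x_1\ge0\}$ \cite{GM}.
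\item[(P2)] A cube of radius $w$ fails to be good with probability at most $Ce^{-cw}$; see \cite{PenPis} and \cite[Section 7.4]{Grimmett}.
\end{itemize}
Suppose that $z,z'$ are neighbors and that $B(z,w)$ and $B(z',w)$ are good. An open crossing of the first cube in the direction $z'-z$ has a piece of diameter at least $2w-1\ge w$ inside the second cube. So the two large components meet. Consequently:
\begin{equation}\label{chain}
\text{along a lattice path of centers of good cubes, the large components are connected.}
\end{equation}

Between two consecutive shells we only use the box
\begin{equation*}
D_n=[b_n,a_{n+1}]\times[-2^n-w_n,\,2^n+w_n]^{d-1}\subset V \ .
\end{equation*}
For $n>n_0$ and $y\in Y_n$ consider the four vertices $(a_n,y)$, $(a_n+2,y)$, $(b_n-2,y)$, $(b_n,y)$. In this order, they are centers of faces of the cubes
\begin{equation*}
B((a_n-w_{n-1},y),w_{n-1}),\quad B((a_n+2+w_n,y),w_n),\quad B((b_n-2-w_n,y),w_n),\quad B((b_n+w_n,y),w_n) \ .
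\end{equation*}
The first cube lies in $D_{n-1}$, the last one in $D_n$, and the other two in $Q_{n,y}$. The tube $T_{n,y}$ is {\sl usable} if the four edges incident to $(a_n+1,y)$ and $(b_n-1,y)$ are open, and each of the four vertices starts an open path inside its cube whose diameter is at least the radius of that cube.

\begin{lemma}\label{typical}
Let $\delta=p^4\tau^4/2$. Almost surely the following hold for all large $n$:\newline
a) All cubes of radius $w_n$ contained in $D_n$ or in one of the bodies $Q_{n,y}$ are good.\newline
b) At least $\delta|Y_n|$ tubes of level $n$ are usable.
\end{lemma}

\begin{proof}
There are at most $C2^{nd}$ cubes in $a)$, so by (P2) it fails with probability at most $C2^{nd}e^{-cn^2}$. For $b)$, note that the $4|Y_n|$ cubes in the definition of usability are pairwise disjoint and contain none of the four prescribed edges of any tube. An infinite path in a half-space, stopped at distance $w$ from its start, stays in the corresponding cube of radius $w$. By (P1) the tubes of level $n$ are thus usable independently, each with probability at least $2\delta$. By Chebyshev's inequality $b)$ fails with probability at most $C/|Y_n|$. Both bounds are summable, and the Borel--Cantelli lemma applies.
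\end{proof}

\begin{proof}[Proof of $i)$]
Fix a configuration and $n_1>n_0$ such that $a)$ and $b)$ hold for all $n\ge n_1-1$. From now on probabilities refer only to the following independent choices. Let $y_{n_1}$ be the index of a fixed usable tube of level $n_1$. For $n>n_1$ let $y_n$ be uniform among the indices of the usable tubes of level $n$. For $n\ge n_1$ let $h_n$ be uniform on $[b_n+w_n,a_{n+1}-w_n]$, an interval with at least $2^{n-1}$ points.

Define a lattice path $\gamma_n$ from $(b_n+w_n,y_n)$ to $(a_{n+1}-w_n,y_{n+1})$ as follows. First increase the first coordinate to $h_n$. Then move the coordinates $2,\dots,d$, one after the other, to their final values. Then increase the first coordinate again. This path has at most $C2^n$ vertices, and $B(z,w_n)\subset D_n$ for each of its vertices $z$.

Let $n>n_1$. By $b)$, any $k$ given coordinates of $y_n$, or of $y_{n+1}$, take prescribed values with probability at most $\delta^{-1}(8w_n2^{-n})^k$. If a given vertex lies on the first or on the last leg of $\gamma_n$, this prescribes all of $y_n$ or all of $y_{n+1}$. If it lies on a given middle leg, this prescribes $h_n$ and altogether $d-2$ coordinates of $y_n$ and $y_{n+1}$. Hence
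\begin{equation}\label{spread}
\Prob(z\in\gamma_n)\le C(w_n2^{-n})^{d-1}\qquad\text{for all }z \ .
\end{equation}

The four distinguished vertices of a usable tube belong to the large components of their cubes. By (\ref{chain}), applied along the axis of the tube, there is a self-avoiding open path from $u_{n,y_n}$ to $v_{n,y_n}$ through $T_{n,y_n}$. By (\ref{chain}), applied along $\gamma_n$, there is a self-avoiding open path from $v_{n,y_n}$ to $u_{n+1,y_{n+1}}$ inside $\bigcup_{z\in\gamma_n}B(z,w_n)$. Choose these paths by a fixed rule and concatenate them. The result is a random infinite open path $\Gamma$ from $u_{n_1,y_{n_1}}$ which uses no edge twice.

Let $\vartheta(e)$ be the expected signed number of traversals of $e$ by $\Gamma$. This is a unit flow to infinity on one open cluster, and $|\vartheta(e)|\le\Prob(e\in\Gamma)$. Let $E_n$ consist of the edges in $D_n$ and in the tubes of level $n$. For $n>n_1$, (\ref{spread}) and $b)$ give
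\begin{equation*}
\max_{e\in E_n}\Prob(e\in\Gamma)\le Cw_n^d\,(w_n2^{-n})^{d-1},\qquad
\sum_{e\in E_n}\Prob(e\in\Gamma)\le C2^nw_n^d \ .
\end{equation*}
Since $E_{n_1}$ is finite and $d\ge3$,
\begin{equation*}
\sum_e\vartheta(e)^2\le|E_{n_1}|+C\sum_{n>n_1}w_n^{3d-1}\,2^{-n(d-2)}<\infty \ .
\end{equation*}
So this cluster is transient.
\end{proof}

\subsection{Completing the proof}\label{complete}

It remains to prove $iii)$. Let $\mu$ be a probability measure on paths from a vertex $o$ that tend to infinity, and let $n$ be so large that $o\in\Lambda_n$. Every such path runs through some tube of level $n$ from one terminal to the other. So there is $y\in Y_n$ such that $T_{n,y}$ is traversed with probability at least $1/|Y_n|$. Let $\mu_y$ be $\mu$ conditioned on this event.

Under $\mu_y$ the path uses an edge of each layer $\Pi$ of the tube. By the Cauchy--Schwarz inequality $\sum_{e\in\Pi}\mu_y(e\in\varphi)^2\ge1/m_n$. Summing over the $t_n$ layers, two independent paths with law $\mu_y$ share at least $r_n$ edges in expectation. For every $\lambda>0$, Jensen's inequality now gives
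\begin{equation*}
\int e^{\lambda|\varphi\cap\psi|}\,d(\mu\times\mu)\ge|Y_n|^{-2}e^{\lambda r_n} \ .
\end{equation*}
The right-hand side tends to infinity by (\ref{cutsum}). So the number of common edges has no exponential moment, and Theorem \ref{main} is proved. \qed

\section{Dependence of the intersection tails on cycles}\label{cycles}

On the graph of Theorem \ref{main}, percolation can do much more than the second moment method for random paths is able to detect. We now show that short cycles always cause a gap of this kind.

\begin{theorem}\label{gap}
Let $G$ have degrees at most $\Delta$ and $p_c<1$, and suppose that every edge lies on a cycle of length at most $\ell$. Then there is $\epsilon>0$ such that $G$ does not admit $\EIT(\theta)$ for any $\theta<p_c+\epsilon$.
\end{theorem}

The theorem applies to $\Z^d$. It also applies to every transitive graph with $p_c<1$ and without bridges, since such a graph has finitely many orbits of edges. Strict gaps between a second moment threshold and the true threshold are known for directed polymers \cite{BS}, where the law of the path is fixed. Here the gap has to be uniform over all laws. In section \ref{parallel} we show that the second moment bound survives a local weakening of percolation. In section \ref{pivotal} we trade this weakening for a decrease of $p$, by the method of Aizenman and Grimmett \cite{AG}.

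\subsection{The parallel law}\label{parallel}

Recall that $p_c\ge1/(\Delta-1)>0$, and put $I=[p_c/2,(1+p_c)/2]$. Fix a vertex $o$ and an integer $R\ge1$. Let $\Lambda$ be the ball of radius $R+2\ell$ around $o$ in the graph distance, and let $E_R$ be the set of edges with both ends within distance $R$ of $o$. Only edges with an end in $\Lambda$ will be used.

A {\sl lens} is a triple $g=(\mathcal C,u,v)$, where $\mathcal C$ is a cycle in $\Lambda$ of length at most $\ell$, and $u\ne v$ are vertices of $\mathcal C$. The other vertices of $\mathcal C$ are called {\sl inner}, and we require that $o$ is not inner. The cycle consists of two arcs $P_1,P_2$ from $u$ to $v$. The number of lenses whose cycle contains a given vertex is bounded in terms of $\Delta$ and $\ell$.

For $p,q\in I$ and $s\in[0,1]$ make the following independent choices.
\begin{itemize}
\item Each edge in $E_R$ is open with probability $q$, and each other edge with probability $p$.
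\item Each vertex of $\Lambda$ receives a label, chosen uniformly from a blank symbol and the lenses whose cycle contains it.
\item Each lens is {\sl faulty} with probability $s$.
\end{itemize}
A lens is {\sl selected} if it is the label of all vertices of its cycle. The cycles of selected lenses are vertex-disjoint. A selected lens is {\sl isolated} if all edges which have an inner end and do not belong to its cycle are closed. Such edges lie on no selected cycle. The {\sl effective configuration} $\eta$ is obtained from the set of open edges by deleting the cycles of all lenses that are both isolated and faulty. Let $\mathcal A$ be the event that $\eta$ connects $o$ to $V\setminus\Lambda$, and write $\Theta(q,s)=\Prob(\mathcal A)$.

\begin{lemma}\label{moment}
There is $s_0=s_0(I,\ell)\in(0,1)$ with the following property. If $p\in I$ and $\mu$ is a probability measure on paths from $o$ that tend to infinity, with $M=\int p^{-|\varphi\cap\psi|}\,d(\mu\times\mu)<\infty$, then $\Theta(p,s_0)\ge1/M$.
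\end{lemma}

\begin{proof}
We begin with a single lens $g$. Let $x_i=p^{|P_i|}$ and $A_i=x_i/(1-x_i)$ for $i=1,2$. Put
\begin{equation*}
X_{g,0}=1,\qquad X_{g,i}=\frac{\one\{P_i\text{ is open}\}}{x_i},\qquad
U_g=\frac{\one\{g\text{ is not faulty, and $P_1$ or $P_2$ is open}\}}{\rho} \ ,
\end{equation*}
where $\rho=(1-s)(x_1+x_2-x_1x_2)$. All these variables have mean $1$. The variables $X_{g,1},X_{g,2}$ are independent, with variances $1/A_1$ and $1/A_2$, and $U_g$ has variance $(1-\rho)/\rho$. For $s=0$ we have
\begin{equation*}
\frac{\rho}{1-\rho}=A_1+A_2+A_1A_2 \ .
\end{equation*}
This is strictly larger than the value $A_1+A_2$ given by the parallel law. By compactness we can choose $s_0>0$ such that at $s=s_0$ we still have $\rho/(1-\rho)\ge A_1+A_2$, for all $p\in I$ and all arcs of length at most $\ell$. For real $c_0,c_1,c_2$, the Cauchy--Schwarz inequality gives $(c_1+c_2)^2/(A_1+A_2)\le c_1^2/A_1+c_2^2/A_2$, and hence
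\begin{equation}\label{contract}
\Ex\big[(c_0+(c_1+c_2)U_g)^2\big]\le\Ex\big[(c_0+c_1X_{g,1}+c_2X_{g,2})^2\big] \ .
\end{equation}
So the linear map which fixes $1$ and sends both $X_{g,1}$ and $X_{g,2}$ to $U_g$ is an $L^2$-contraction on the span of $1,X_{g,1},X_{g,2}$.

Now take $q=p$ and $s=s_0$. Erase the loops of the paths and stop them at their first vertex outside $\Lambda$. This can only decrease intersections, so we may regard $\mu$ as a measure on finitely many self-avoiding paths. The variable
\begin{equation*}
W=\sum_\varphi\mu(\varphi)\,p^{-|\varphi|}\,\one\{\varphi\text{ is open}\}
\end{equation*}
satisfies $\Ex W=1$ and $\Ex W^2\le M$. Let $\mathcal F$ be generated by the labels and by the states of the edges outside the cycles of isolated lenses. Isolation is decided by edges on no selected cycle. So given $\mathcal F$, the edges of the isolated cycles and the faults are independent and have their original laws.

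Consider a path $\varphi$ whose edges outside the isolated cycles are all open. It neither starts nor ends at an inner vertex of an isolated lens, and at such a vertex it can only use the two edges of the cycle. Being self-avoiding, it therefore uses either no edge of that cycle or exactly the edges of one arc. Thus
\begin{equation*}
W=\sum_\varphi c_\varphi\prod_{g\text{ isolated}}X_{g,i(g,\varphi)} \ ,
\end{equation*}
with $\mathcal F$-measurable coefficients $c_\varphi\ge0$ and indices $i(g,\varphi)\in\{0,1,2\}$. Let $W'$ be obtained by replacing every $X_{g,1}$ and $X_{g,2}$ by $U_g$. Then $\Ex[W'|\mathcal F]=\Ex[W|\mathcal F]$. A tensor product of contractions between Hilbert spaces is a contraction, so (\ref{contract}) gives $\Ex[W'^2|\mathcal F]\le\Ex[W^2|\mathcal F]$.

If $W'>0$, there is a path $\varphi$ whose edges outside the isolated cycles are open, and such that each isolated lens used by $\varphi$ has an open arc and is not faulty. Rerouting $\varphi$ along these arcs shows that $\mathcal A$ occurs. Hence $\Prob(\mathcal A)\ge(\Ex W')^2/\Ex W'^2\ge1/M$.
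\end{proof}

\subsection{Pivotal edges and pivotal lenses}\label{pivotal}

\begin{lemma}\label{russo}
There is $L=L(I,\Delta,\ell)<\infty$ such that $\partial_q\Theta\le-L\,\partial_s\Theta$ for all $p,q\in I$, all $s\in[0,1]$ and all $R$.
\end{lemma}

\begin{proof}
Opening an edge cannot isolate a lens. So $\mathcal A$ is increasing in the open edges, and it is decreasing in the faults. By Russo's formula
\begin{equation*}
\partial_q\Theta=\sum_{e\in E_R}\Prob(e\text{ is pivotal}),\qquad
-\partial_s\Theta=\sum_g\Prob(g\text{ is pivotal}) \ ,
\end{equation*}
where a lens is pivotal if switching its fault changes whether $\mathcal A$ occurs.

Take a configuration in which $e\in E_R$ is closed and pivotal, and let $\eta$ be its effective configuration. Opening $e$ adds to $\eta$ at most $e$ itself and edges of lenses through an end of $e$. Adding these edges one at a time, we find a set $\eta'\supset\eta$ and an edge $f$ such that $\eta'\cup\{f\}$ connects $o$ to $V\setminus\Lambda$, while $\eta'$ does not. Let $\mathcal C$ be a cycle of length at most $\ell$ through $f$. It lies within distance $\ell$ of $e$.

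In $\eta'$ there are a path from $o$ to one end of $f$ and a path from $V\setminus\Lambda$ to the other end. Stop them at their first vertices $u$ and $v$ on $\mathcal C$. The two paths lie in different components of $\eta'$, so $u\ne v$. If $o\in\mathcal C$, then $u=o$. Thus $g=(\mathcal C,u,v)$ is a lens. Form $\eta''$ from $\eta'$ by deleting all edges with an end on $\mathcal C$, except the last edges of the two stopped paths, and then adding the edges of $\mathcal C$. Then $\eta''$ connects $o$ to $V\setminus\Lambda$. Without the edges of $\mathcal C$ it is contained in $\eta'$ and does not. Moreover, no edge of $\eta''$ outside $\mathcal C$ has an inner end.

Let $D\subset\Lambda$ be the set of vertices within distance $2\ell$ of $e$. The sets $\eta$ and $\eta''$ differ only in edges with both ends in $D$. We modify the configuration in three steps.
\begin{itemize}
\item[1.] For each selected lens whose cycle meets $D$, close those edges of its cycle which are not in $\eta$. Then give all vertices of $D$ the blank label. Now no selected cycle meets $D$. No new lens is selected, and the isolation of the remaining selected lenses is unchanged, because selected cycles are vertex-disjoint. So the effective configuration is still $\eta$.
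\item[2.] Let an edge with both ends in $D$ be open if and only if it belongs to $\eta''$. Such edges touch no selected cycle, so the effective configuration becomes $\eta''$.
\item[3.] Give all vertices of $\mathcal C$ the label $g$. Then $g$ is selected, isolated and pivotal.
\end{itemize}
We have changed no fault, and only edges and labels within distance $3\ell$ of $e$. So the number of preimages of a configuration, and the ratio of the probabilities before and after the modification, are bounded in terms of $I,\Delta,\ell$. It follows that
\begin{equation*}
\Prob(e\text{ is pivotal})=\frac{\Prob(e\text{ is closed and pivotal})}{1-q}\le C\sum_{g}\Prob(g\text{ is pivotal}) \ ,
\end{equation*}
where the sum runs over the lenses within distance $\ell$ of $e$. Each lens occurs for a bounded number of edges $e$, so summing over $e$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
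Increase $L$ if necessary, so that $\epsilon:=s_0/L\le\min\{p_c,1-p_c\}/2$. Suppose that $G$ admits $\EIT(\theta)$ with base point $o$ and $\theta<p_c+\epsilon$. Choose $p$ with $\max\{\theta,p_c\}<p<p_c+\epsilon$. Then $[p-\epsilon,p]\subset I$, and the number $M$ in Lemma \ref{moment} is finite. By Lemma \ref{russo} the function $t\mapsto\Theta(p-t/L,s_0-t)$ is nondecreasing on $[0,s_0]$. Hence
\begin{equation*}
\Theta(p-\epsilon,0)\ge\Theta(p,s_0)\ge1/M \ .
\end{equation*}
The left-hand side is at most the probability that ordinary percolation with parameter $p-\epsilon$ connects $o$ to distance $R$. As $R$ is arbitrary, $p-\epsilon\ge p_c$. This contradicts the choice of $p$.
\end{proof}

\section{Open problems}

Three questions are left by these results.\\

\noindent
Theorem \ref{main} rules out the conjectured criterion for a phase transition, but does not supply another one. Is there a criterion in terms of flows or random paths that is valid on all graphs of bounded degree? For $N\ge3$, does symmetry breaking imply (A)?\\

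\noindent
Our counterexample is built around a distinguished origin. Does (C) imply (B) for ergodic, translation invariant random subgraphs of $\Z^d$?\\

\noindent
Theorem \ref{gap} leaves out the transitive graphs that have both cycles and bridges. Are regular trees the only transitive graphs with $p_c<1$ that admit $\EIT(\theta)$ for all $\theta\in(p_c,1)$?

\section{Appendix}

We show that symmetry breaking implies (C). We make no such claim for phase transitions in which all Gibbs measures are rotation invariant. The argument may well be folklore. It combines the splitting of the interaction used by Ioffe, Shlosman and Velenik \cite{ISV} with the entropy proof of the Mermin--Wagner theorem by Fr\"ohlich and Pfister \cite{FP}. Note that the existence of a transient cluster is a tail event.

\begin{theorem}
Let $N\ge2$, $\beta>0$ and $p=1-e^{-2\beta}/2$. If percolation on $G$ with parameter $p$ almost surely has no transient cluster, then every Gibbs measure at inverse temperature $\beta$ is invariant under $SO(N)$.
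\end{theorem}

\begin{proof}
Let $A\subset B$ be finite, and condition on the spins outside $B$. The function $k(s)=e^{\beta s}-e^{-\beta}/2$ is smooth and positive on $[-1,1]$. Given the spins, declare the edges $xy$ that meet $B$ open, independently, with probability $k(\sigma_x\cdot\sigma_y)e^{-\beta\sigma_x\cdot\sigma_y}\le p$. The set $\omega$ of open edges is stochastically dominated by percolation with parameter $p$. Given $\omega$, the spins in $B$ have a law $\nu$ with density proportional to $\prod_{xy\in\omega}k(\sigma_x\cdot\sigma_y)$.

Among all functions equal to $1$ on $A$ and to $0$ outside $B$, let $f$ minimize $\sum_{xy\in\omega}(f(x)-f(y))^2$, and call the minimum $\mathcal E_\omega(A,B)$. Let $O_\alpha$ be the rotation by the angle $\alpha$ in a fixed plane. Let $\nu^\pm$ be the images of $\nu$ under the maps $\sigma_x\mapsto O_{\pm\alpha f(x)}\sigma_x$, which preserve the uniform measures. The second derivative of $t\mapsto\log k(\sigma\cdot O_t\sigma')$ is bounded by a constant $K$, uniformly in the unit vectors $\sigma,\sigma'$. In the sum of the two relative entropies the first order terms cancel, so
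\begin{equation*}
\mathrm{Ent}(\nu\,|\,\nu^+)+\mathrm{Ent}(\nu\,|\,\nu^-)\le K\alpha^2\,\mathcal E_\omega(A,B) \ .
\end{equation*}
Now apply Pinsker's inequality and use that $\mathcal E_\omega(A,B)$ is increasing in $\omega$. For every Gibbs measure $\Prob$ and every event $F$ depending on the spins in $A$ we get
\begin{equation*}
|\Prob(F)-\Prob(O_\alpha F)|\le\Ex_p\min\Big\{1,\sqrt{K\alpha^2\,\mathcal E_\omega(A,B)}\Big\} \ ,
\end{equation*}
where $\Ex_p$ refers to percolation. If no cluster is transient, then $\mathcal E_\omega(A,B)\to0$ as $B$ increases to $V$. So the right-hand side tends to $0$ by dominated convergence. Since plane rotations generate $SO(N)$, the theorem follows.
\end{proof}

\end{document}
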